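\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textbf{On the hyperbolicity of highly eccentric homographic solutions to the $N$-body problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

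\begin{abstract}
We study the linear stability of the elliptic homographic solutions of the planar Newtonian $N$-body problem at eccentricities close to one. We prove a conjecture of Hu and Ou: for any number of bodies and any masses, if the underlying central configuration is a nondegenerate local minimizer, then these solutions are hyperbolic for all eccentricities close enough to one. This was known under an additional transversality assumption on the limiting parabolic motion, and we show by a four-body example that the assumption can fail. The proof rests on the second variation of the action of the parabolic motion, and on an identity that fixes the direction in which its null modes move when the parabola closes into an ellipse. We also compute the limit of the Morse indices, prove that the periodic Morse index is monotone in the eccentricity, and give a finite-dimensional test for the transversality assumption.
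\end{abstract}

\section{Introduction and main results}

Every planar central configuration generates a family of explicit periodic solutions of the $N$-body problem, along which the bodies describe similar Kepler ellipses of eccentricity $e\in[0,1)$. Their linear stability is governed by a periodic system whose normal form is due to Meyer and Schmidt \cite{MS}. For three bodies, this system has been studied by blow-up techniques \cite{MSS} and by index theory \cite{HS,HLS,Ou}. For an arbitrary number of bodies, the singular limit $e\to1$ was analysed by Hu and Ou \cite{HO}. We are concerned with this limit, in which long, almost homothetic excursions alternate with close approaches to total collision.

Let $N\geq3$ positive masses $m_1,\dots,m_N$ move in the plane. We endow the configuration space
\[
\mathcal X=\Big\{x=(x_1,\dots,x_N)\in(\R^2)^N\ :\ \sum_{j}m_jx_j=0\Big\}
\]
with the scalar product $\langle x,y\rangle_\M=\sum_jm_j\,x_j\cdot y_j$, and we take gradients and Hessians with respect to it. Newton's equations are then
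\begin{equation}\label{eq:newton}
\ddot x=\nabla U(x),\qquad U(x)=\sum_{j<k}\frac{m_jm_k}{|x_j-x_k|}.
\end{equation}
We write $\J$ for the rotation of all the bodies by the angle $\pi/2$. A collisionless configuration $b$ is \emph{central} if $\nabla U(b)=-\lambda b$, where necessarily $\lambda=U(b)/\|b\|_\M^2$. In this case, for every $c>0$ and $e\in[0,1]$, the formulas
\begin{equation}\label{eq:homographic}
r_0(t)=r(t)\,\ee^{\theta(t)\J}b,\qquad r=\frac{c^2/\lambda}{1+e\cos\theta},\qquad r^2\dot\theta=c,
\end{equation}
define a \emph{homographic} solution of \eqref{eq:newton}. For $e<1$ it is periodic, and it is also known as an elliptic relative equilibrium. For $e=1$ it is parabolic in both time directions, and $\theta$ ranges over $(-\pi,\pi)$.

The orthogonal complement $\mathcal V$ of $b$ and $\J b$ has dimension $2N-4$, and it is invariant under $\J$ and $\nabla^2U(b)$. We set
\[
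R=\big(I+\lambda^{-1}\nabla^2U(b)\big)\big|_{\mathcal V}.
\]
Up to a positive factor, $R$ is the Hessian of $U$ on the inertia ellipsoid, transversally to the rotations.

\begin{defn}
A central configuration $b$ is a \emph{nondegenerate minimizer} if $R>0$.
\end{defn}

This is a local notion, so $b$ need not minimize $U$ on the whole ellipsoid.

Variations of \eqref{eq:homographic} in the plane spanned by $b$ and $\J b$ are those of the Kepler problem, and they only contribute the multiplier $1$. The remaining variations have the form $r\,\ee^{\theta\J}\xi(\theta)$, with $\xi(\theta)\in\mathcal V$. By \cite{MS}, they solve the linearized equations if and only if
\begin{equation}\label{eq:lin}
-\xi''-2\J\xi'+\frac{R\xi}{1+e\cos\theta}=0,
\end{equation}
where the prime denotes differentiation in $\theta$.

\begin{defn}
The solution \eqref{eq:homographic}, with $e<1$, is \emph{hyperbolic} if none of the $4N-8$ Floquet multipliers of \eqref{eq:lin} lies on the unit circle.
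\end{defn}

We call $b$ \emph{collision nondegenerate} if, for $e=1$, equation \eqref{eq:lin} has no nontrivial solution on $(-\pi,\pi)$ that tends to zero at both ends. For a nondegenerate minimizer, this is the transversality condition that \cite{HO} imposes along the heteroclinic orbit of the blown-up system corresponding to the parabolic motion. The following results are known.

\begin{thm}[Hu--Long--Sun, 2014 \cite{HLS}]
For any three masses, the homographic solutions generated by the equilateral triangle are hyperbolic when $e$ is close enough to $1$.
\end{thm}

\begin{thm}[Hu--Ou, 2016 \cite{HO}]\label{thm:HO}
Let $b$ be a planar central configuration.
\begin{enumerate}
\item[(i)] If $R>I$, the solution \eqref{eq:homographic} is hyperbolic for every $e\in[0,1)$.
\item[(ii)] If $R>0$ and $b$ is collision nondegenerate, it is hyperbolic for every $e$ close enough to $1$.
\item[(iii)] If $R$ has an eigenvalue smaller than $-1/8$, it fails to be hyperbolic along a sequence $e\to1$.
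\end{enumerate}
\end{thm}

Hu and Ou point out that they have no useful criterion for collision nondegeneracy, and they conjecture that (ii) holds without it (see the paragraph following \cite[Theorem 1.3]{HO}). To our knowledge, the conjecture has remained open. Our main theorem proves it.

\begin{thm}\label{thm:main}
Given $N\geq3$, any positive masses and any nondegenerate minimizer $b$, there is $e_0<1$ such that the homographic solution \eqref{eq:homographic} is hyperbolic for every $e\in(e_0,1)$.
\end{thm}

To state a more precise result, let $V$ be the complexification of $\mathcal V$, with Hermitian product $(\cdot,\cdot)$ and norm $|\cdot|$. Consider the form
\begin{equation}\label{eq:Q}
Q_e(\xi)=\int_{-\pi}^{\pi}|\xi'|^2-2(\J\xi',\xi)+\frac{(R\xi,\xi)}{1+e\cos\theta}\ud\theta .
\end{equation}
For $e<1$ and $\omega\in\C$ with $|\omega|=1$, we denote by $\ind_\omega(e)$ and $\nul_\omega(e)$ its Morse index and nullity on
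\[
\D_\omega=\{\xi\in H^1([-\pi,\pi],V)\ :\ \xi(\pi)=\omega\,\xi(-\pi)\}.
\]
For $e=1$ we write $Q_*$ for the form \eqref{eq:Q} on $\D_*=H^1_0((-\pi,\pi),V)$, and $\ind_*$, $\nul_*$ for its index and nullity. Collision nondegeneracy means $\nul_*=0$ (see Remark \ref{rem:frobenius}).

\begin{thm}\label{thm:index}
Let $b$ be a nondegenerate minimizer.
\begin{enumerate}
\item[(i)] There is $e_0<1$ such that, for all $e\in(e_0,1)$ and all $\omega$ on the unit circle,
\[
\nul_\omega(e)=0,\qquad \ind_\omega(e)=\ind_*+\nul_* .
\]
\item[(ii)] The function $e\mapsto\ind_1(e)$ is nonincreasing on $(0,1)$. If $\kappa$ is the number of nonpositive eigenvalues of the Hermitian operator $R+I-2\ii\J$ on $V$, then
\[
\ind_*+\nul_*\ \leq\ \ind_1(e)\ \leq\ \ind_1(e)+\nul_1(e)\ \leq\ 2\kappa\qquad\text{for all }e\in(0,1).
\]
In particular, $b$ is collision nondegenerate whenever $R+I-2\ii\J>0$.
\end{enumerate}
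\end{thm}

One might hope to prove the conjecture by showing that nondegenerate minimizers are always collision nondegenerate. This is false already for four bodies. Place three unit masses at the vertices of an equilateral triangle and a mass $m$ at its center. This central configuration is a nondegenerate minimizer for $0<m<m^*=(81+64\sqrt3)/249\approx0.77$ (see \cite{Palmore,HO}). By Theorem \ref{thm:main}, its highly eccentric motions are hyperbolic in this whole range, a conclusion that \cite[Corollary 1.5]{HO} reaches assuming collision nondegeneracy.

\begin{thm}\label{thm:example}
For the centered equilateral triangle the following hold.
\begin{enumerate}
\item[(i)] There is $m\in(0,1/2)$ for which the configuration is not collision nondegenerate.
\item[(ii)] If $m=1/2$, then $\ind_1(e)>0$ for all $e\in(0,1)$, so these solutions are not local minimizers of the action among loops of the same period.
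\item[(iii)] There is $m_0\in(0,1/2)$ such that, for every $e\in(0,1)$, equation \eqref{eq:lin} has the multiplier $1$ for some $m\in[m_0,1/2]$.
\end{enumerate}
\end{thm}

By (iii), the number $e_0$ in Theorem \ref{thm:main} cannot be chosen uniformly on compact families of nondegenerate minimizers.

Our use of Hardy's inequality follows the work of Polimeni and Terracini on expansive motions \cite{PT}, which builds on \cite{BDFT}. They renormalize the infinite action of a reference motion and apply the Direct Method in a space where Hardy's inequality controls the potential term. We use a similar space for the second variation, taking the parabolic homographic solution as the reference motion. (Hardy's inequality was used to study the Morse index of colliding solutions in \cite{BS}.) We replace the blow-up and the Maslov index of \cite{HO} by the comparison of two value functions, an elliptic one and a parabolic one, and the comparison requires no transversality.

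The proof has two further steps. First, we bound the difference of the two value functions, divided by $1-e$, from below by an explicit integral. Then we show that this integral is positive, possibly infinite, on every null mode of the parabolic motion. Hence all null modes move in the same direction as $e$ decreases from $1$, whatever the value of $\omega$.

\section{The variational setting}

From now on, $b$ is a nondegenerate minimizer. We write $\langle\cdot,\cdot\rangle_2$ and $\|\cdot\|_2$ for the product and the norm of $L^2=L^2((-\pi,\pi),V)$. Integrals without limits are taken over $(-\pi,\pi)$.

\begin{defn}[Renormalized action, cf.\ \cite{PT}]
Let $r_0$ be the solution \eqref{eq:homographic} with $e=1$. For a compactly supported variation $\varphi:\R\to\mathcal X$ of class $H^1$, we set
\[
\mathcal A^{ren}(\varphi)=\int_\R\frac12\|\dot\varphi\|_\M^2+U(r_0+\varphi)-U(r_0)-\langle\ddot r_0,\varphi\rangle_\M\ud t .
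\]
For $e<1$ we use the same formula for periodic variations, integrating over one period.
\end{defn}

\begin{lem}\label{lem:second}
On variations $\varphi=r\,\ee^{\theta\J}\xi$ with $\xi(\theta)\in\mathcal V$, the quadratic part of $\mathcal A^{ren}$ at $\varphi=0$ is $\frac c2\,Q_e(\xi)$.
\end{lem}

\begin{proof}
We have
\[
\|\dot\varphi\|_\M^2=\Big(\dot r^2+\frac{c^2}{r^2}\Big)\|\xi\|_\M^2+r\dot r\,\frac{\mathrm d}{\mathrm dt}\|\xi\|_\M^2+r^2\|\dot\xi\|_\M^2-2c\langle\J\dot\xi,\xi\rangle_\M .
\]
Since $\frac{\mathrm d}{\mathrm dt}(r\dot r)=\dot r^2+c^2/r^2-\lambda/r$, an integration by parts replaces the first two terms by $\lambda\|\xi\|_\M^2/r$. By homogeneity and rotation invariance,
\[
\langle\nabla^2U(r_0)\varphi,\varphi\rangle_\M=\frac1r\langle\nabla^2U(b)\xi,\xi\rangle_\M .
\]
It remains to substitute $\mathrm dt=r^2\,\mathrm d\theta/c$ and $\lambda r=c^2/(1+e\cos\theta)$.
\end{proof}

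In the variable $\theta$, the ends $t=\pm\infty$ of the parabolic motion become $\theta=\pm\pi$, and Hardy's inequality takes the following form.

\begin{prop}[Hardy inequality]\label{prop:hardy}
For every $\xi\in\D_*$,
\begin{equation}\label{eq:hardy}
\int\frac{|\xi|^2}{1+\cos\theta}\ud\theta\leq8\int|\xi'|^2\ud\theta .
\end{equation}
Conversely, if $\xi\in H^1$ and the left-hand side is finite, then $\xi\in\D_*$.
\end{prop}

\begin{proof}
The function $w=\cos^{1/2}(\theta/2)$ satisfies $-w''/w=\frac1{16}+\frac1{8(1+\cos\theta)}$. For $\xi\in C_c^\infty(-\pi,\pi)$ we have
\[
\int|\xi'|^2\ud\theta=\int w^2|(\xi/w)'|^2-\frac{w''}{w}|\xi|^2\ud\theta ,
\]
and \eqref{eq:hardy} follows by density. The converse holds because $\xi$ is continuous and $1/(1+\cos\theta)$ is not integrable near $\pm\pi$.
\end{proof}

Thus $Q_*$ is a continuous form on $\D_*$. Note that $\D_*\subset\D_\omega$ for every $\omega$.

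\begin{rem}\label{rem:frobenius}
For $e=1$, the points $\pm\pi$ are regular singular points of \eqref{eq:lin}. The exponents are $p$ and $1-p$, where $p>1$ and $p(p-1)/2$ is an eigenvalue of $R$. So the solutions tending to zero at both ends are exactly the solutions in $\D_*$, and they form the kernel of $Q_*$.
\end{rem}

The operator $\Sigma=-\ii\J$ is Hermitian on $V$, and $\Sigma^2=I$. Setting $L\xi=-\xi''-2\J\xi'$, we have
\[
L(\ee^{\ii k\theta}v)=\ee^{\ii k\theta}L_kv,\qquad L_k=k^2+2k\Sigma\qquad(k\in\R,\ v\in V).
\]
We shall use the Hermitian form
\[
a(\xi,\eta)=\int(\xi',\eta')-2(\J\xi',\eta)+2(\xi,\eta)\ud\theta,\qquad a(\xi)=a(\xi,\xi),
\]
on $\D_\omega$. If $\omega=\ee^{2\pi\ii\rho}$, we can expand $\xi\in\D_\omega$ in the functions $\ee^{\ii k\theta}$, $k\in\rho+\Z$. Since $k^2-2|k|+2\geq\max\{1,(k^2+1)/3\}$, we obtain
\begin{equation}\label{eq:coercive}
a(\xi)\geq\|\xi\|_2^2\quad\text{and}\quad a(\xi)\geq\tfrac13\|\xi\|_{H^1}^2\qquad\text{for all }\xi\in\D_\omega .
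\end{equation}

For $e<1$, the kernel of $Q_e$ on $\D_\omega$ consists of the solutions of \eqref{eq:lin} with $\xi(\pi)=\omega\xi(-\pi)$ and $\xi'(\pi)=\omega\xi'(-\pi)$. Therefore $\omega$ is a Floquet multiplier if and only if $\nul_\omega(e)>0$, and Theorem \ref{thm:main} follows from Theorem \ref{thm:index}(i).

Apart from $R>0$, the only property of $R$ that we need comes from the subharmonicity of $1/|x|$ in the plane. It is the inequality behind the classical bound on the Morse index of planar central configurations (see \cite{Moeckel}).

\begin{lem}\label{lem:subharmonic}
If $v\in V\setminus\{0\}$ and $\Sigma v=\pm v$, then $(Rv,v)>|v|^2$.
\end{lem}

\begin{proof}
We can write $v=\xi\mp\ii\J\xi$ with $\xi\in\mathcal V\setminus\{0\}$. With the notation $x_{jk}=x_j-x_k$,
\begin{equation}\label{eq:hessian}
\langle\nabla^2U(b)\xi,\xi\rangle_\M=\sum_{j<k}\frac{m_jm_k}{|b_{jk}|^3}\Big(3\,\frac{(b_{jk}\cdot\xi_{jk})^2}{|b_{jk}|^2}-|\xi_{jk}|^2\Big).
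\end{equation}
Adding the same expression for $\J\xi$, we find
\[
(Rv,v)-|v|^2=\frac1\lambda\sum_{j<k}\frac{m_jm_k}{|b_{jk}|^3}|\xi_{jk}|^2 .
\]
This is positive, because $\mathcal X$ contains no nonzero translation.
\end{proof}

\section{The elliptic and the parabolic value functions}

\subsection{Coercivity}

Given $f\in L^2$, we minimize the functional
\[
\xi\ \longmapsto\ Q_e(\xi)+2\|\xi\|_2^2-2\re\langle f,\xi\rangle_2
=a(\xi)+\int\frac{(R\xi,\xi)}{1+e\cos\theta}\ud\theta-2\re\langle f,\xi\rangle_2 ,
\]
over $\D_\omega$ if $e<1$, and over $\D_*$ if $e=1$. By \eqref{eq:hardy}, \eqref{eq:coercive} and $R>0$, it is continuous, coercive and strictly convex. Hence it has a unique minimizer, which we denote by $G_{e,\omega}f$ and $G_*f$ respectively. The minimizer $\xi$ is characterized by
\begin{equation}\label{eq:EL}
a(\xi,\eta)+\int\frac{(R\xi,\eta)}{1+e\cos\theta}\ud\theta=\langle f,\eta\rangle_2
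\end{equation}
for all $\eta$ in the same space. The two minimum values are $-\langle G_{e,\omega}f,f\rangle_2$ and $-\langle G_*f,f\rangle_2$. Taking $\eta=\xi$ in \eqref{eq:EL} gives
\begin{equation}\label{eq:apriori}
\|\xi\|_2\leq\|f\|_2,\qquad \tfrac13\|\xi\|_{H^1}^2+\int\frac{(R\xi,\xi)}{1+e\cos\theta}\ud\theta\leq\|f\|_2^2 .
\end{equation}

It follows that $G_{e,\omega}$ and $G_*$ are compact positive self-adjoint operators on $L^2$. A number $\sigma$ is an eigenvalue of the form $Q_e$, relative to $\|\cdot\|_2^2$, if and only if $1/(\sigma+2)$ is an eigenvalue of the corresponding operator. So the Morse index is the number of eigenvalues of the operator that exceed $1/2$, and the nullity is the multiplicity of the eigenvalue $1/2$.

\subsection{Convergence to the parabolic problem}

\begin{lem}\label{lem:convergence}
Let $e_n<1$ tend to $1$, let $|\omega_n|=1$, and let $f_n\rightharpoonup f$ weakly in $L^2$. Then $G_{e_n,\omega_n}f_n\to G_*f$ uniformly on $[-\pi,\pi]$. Consequently, in the operator norm of $L^2$,
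\begin{equation}\label{eq:norm}
\lim_{e\to1}\ \sup_{|\omega|=1}\|G_{e,\omega}-G_*\|=0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:apriori}, every subsequence of $\xi_n=G_{e_n,\omega_n}f_n$ has a further subsequence converging to some $\xi$, weakly in $H^1$ and uniformly. By \eqref{eq:apriori} and Fatou's Lemma, $|\xi|^2/(1+\cos\theta)$ is integrable, so $\xi\in\D_*$.

For $\eta\in C_c^\infty(-\pi,\pi)$ we can pass to the limit in \eqref{eq:EL}. These functions are dense in $\D_*$, and by \eqref{eq:hardy} the limit equation extends to all of $\D_*$. Hence $\xi=G_*f$, which proves the first claim.

Since $G_*$ is compact, we also have $G_*f_n\to G_*f$ in $L^2$. Thus $\|(G_{e_n,\omega_n}-G_*)f_n\|_2\to0$ for every weakly convergent sequence $(f_n)_n$, and \eqref{eq:norm} follows.
\end{proof}

\subsection{A lower bound for the difference of the value functions}

The elliptic minimizer need not vanish at $\pm\pi$, so it is not admissible for the parabolic problem. We compare the two problems by duality instead, as in the classical principle of complementary energy.

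\begin{lem}\label{lem:comparison}
Let $e\in[0,1)$, $|\omega|=1$ and $f\in L^2$. Set $\xi=G_{e,\omega}f$ and $\zeta=\xi/(1+e\cos\theta)$. Then
\begin{equation}\label{eq:comparison}
\frac{\langle(G_{e,\omega}-G_*)f,f\rangle_2}{1-e}\ \geq\ -\int\cos\theta\,(R\zeta,\zeta)\ud\theta\ \geq\ -\|R\|\,\|f\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\eta=G_*f$ and $W=\langle f,\eta\rangle_2\geq0$. Since $\eta\in\D_*\subset\D_\omega$, we may use it as a test function in both the parabolic and the elliptic equation \eqref{eq:EL}. This gives
\[
W=a(\eta)+\int\frac{(R\eta,\eta)}{1+\cos\theta}\ud\theta
\qquad\text{and}\qquad
W=a(\xi,\eta)+\int(R\zeta,\eta)\ud\theta .
\]
We apply the Cauchy--Schwarz inequality to the second expression, with the weight $1+\cos\theta$ in the integral, and then use the first. We obtain
\[
W\leq a(\xi)+\int(1+\cos\theta)(R\zeta,\zeta)\ud\theta .
\]
On the other hand, testing the elliptic equation with $\xi$ gives
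\[
\langle f,\xi\rangle_2=a(\xi)+\int(1+e\cos\theta)(R\zeta,\zeta)\ud\theta .
\]
Subtracting, we obtain the first inequality. The second holds because $|\zeta|\leq|\xi|$ where $\cos\theta\geq0$, and $\|\xi\|_2\leq\|f\|_2$.
\end{proof}

\section{Hyperbolicity of highly eccentric motions}

\subsection{A sign identity}

We now show that the integral in \eqref{eq:comparison} has a sign on periodic solutions. The reason is that $L\geq0$ on $\pi$-periodic functions. In the inertial frame, this is the Poincar\'e inequality for antiperiodic loops that is used in \cite{CZ,CD}.

\begin{prop}\label{prop:sign}
Let $0<e\leq1$ and let $\zeta\in L^2(\R/2\pi\Z,V)$ be nonzero. Assume that $\xi=(1+e\cos\theta)\zeta$ belongs to $H^2(\R/2\pi\Z,V)$ and that $L\xi+R\zeta=0$. Then
\[
\int\cos\theta\,(R\zeta,\zeta)\ud\theta<0 .
\]
\end{prop}

\begin{proof}
Write $\zeta=\zeta^++\zeta^-$ with $\zeta^\pm(\theta+\pi)=\pm\zeta^\pm(\theta)$, and decompose $\xi$ in the same way. Multiplication by $\cos\theta$ exchanges the two parities, while $L$ and $R$ preserve them. Hence
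\[
\xi^\pm=\zeta^\pm+e\cos\theta\,\zeta^\mp,\qquad L\xi^\pm+R\zeta^\pm=0 .
\]
The functions $\cos\theta\,(R\zeta^\pm,\zeta^\pm)$ have zero mean, so
\begin{equation}\label{eq:identity}
e\int\cos\theta\,(R\zeta,\zeta)\ud\theta=2\re\langle R\zeta^+,\xi^+-\zeta^+\rangle_2
=-2\langle L\xi^+,\xi^+\rangle_2-2\langle R\zeta^+,\zeta^+\rangle_2 .
\end{equation}
The function $\xi^+$ contains only even Fourier modes, and $L_n\geq n^2-2|n|\geq0$ for even $n$. Therefore the right-hand side of \eqref{eq:identity} is negative unless $\zeta^+=0$.

Suppose that $\zeta^+=0$. Then $\zeta=\sum_{n\text{ odd}}\zeta_n\ee^{\ii n\theta}$, and the two equations become
\[
L(\cos\theta\,\zeta)=0,\qquad L\zeta+R\zeta=0 .
\]
The first one says that $L_n(\zeta_{n-1}+\zeta_{n+1})=0$ for all even $n$. Since $L_n$ is invertible for $|n|\geq4$, we get $|\zeta_3|=|\zeta_5|=\cdots$ and $|\zeta_{-3}|=|\zeta_{-5}|=\cdots$. All these coefficients vanish, because $\zeta\in L^2$.

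The equations with $n=\pm2$ now give $\Sigma\zeta_{\pm1}=\mp\zeta_{\pm1}$. Hence $L_{\pm1}\zeta_{\pm1}=-\zeta_{\pm1}$, and the second equation gives $R\zeta_{\pm1}=\zeta_{\pm1}$. By Lemma \ref{lem:subharmonic}, $\zeta_{\pm1}=0$. So $\zeta=0$, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:null}
Let $\xi$ be a nonzero element of the kernel of $Q_*$, and let $\zeta=\xi/(1+\cos\theta)$. Then
\[
-\int\cos\theta\,(R\zeta,\zeta)\ud\theta\in(0,+\infty].
\]
\end{prop}

\begin{proof}
The function $\zeta$ is continuous on $(-\pi,\pi)$. If $\zeta\notin L^2$, the quantity above is $+\infty$, because $R>0$ and $\cos\theta\to-1$ at the ends.

If $\zeta\in L^2$, the equation $L\xi+R\zeta=0$ shows that $\xi\in H^2(-\pi,\pi)\subset C^1([-\pi,\pi])$. We know that $\xi(\pm\pi)=0$. We also have $\xi'(\pm\pi)=0$, for otherwise $|\zeta|$ would be comparable to $1/(\pi-|\theta|)$ near one end. Hence the periodic extension of $\xi$ belongs to $H^2(\R/2\pi\Z,V)$, and Proposition \ref{prop:sign} applies with $e=1$.
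\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and of Theorem \ref{thm:index}(i)}

Let $\mu_1(G)\geq\mu_2(G)\geq\cdots$ denote the eigenvalues of a compact positive operator $G$, and put $q=\ind_*+\nul_*$. By \eqref{eq:norm} and the min-max principle, $\mu_j(G_{e,\omega})\to\mu_j(G_*)$ as $e\to1$, uniformly in $\omega$. Since $\mu_{q+1}(G_*)<1/2$, we have $\mu_{q+1}(G_{e,\omega})<1/2$ for all $\omega$ when $e$ is close to $1$. If $q=0$ this ends the proof. If $q\geq1$, it remains to prove that
\begin{equation}\label{eq:goal}
\mu_q(G_{e,\omega})>\tfrac12\qquad\text{for all $\omega$, when $e$ is close to $1$.}
\end{equation}

Suppose not. Then there are $e_n\to1$ and $\omega_n$ such that the operators $G_n=G_{e_n,\omega_n}$ satisfy
\[
d_n:=\tfrac12-\mu_q(G_n)\geq0 .
\]
Since $\mu_q(G_*)\geq1/2$, we have $d_n\to0$. Choose $f_n$ with $\|f_n\|_2=1$ and $G_nf_n=(\frac12-d_n)f_n$, and set
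\[
\varepsilon_n=1-e_n,\qquad E_n=G_n-G_*,\qquad \delta_n=\langle E_nf_n,f_n\rangle_2 .
\]

\medskip\noindent\textbf{Claim}: $\limsup_{n}\delta_n/\varepsilon_n\leq0$.

\smallskip
Let $T=\frac12I-G_*$. As $G_*$ is compact, the spectrum of $T$ does not accumulate at $0$. By the spectral theorem, there is $C>0$ such that $\langle Tf,f\rangle_2\leq C\|Tf\|_2^2$ for all $f\in L^2$. Since $Tf_n=d_nf_n+E_nf_n$, this gives
\[
d_n+\delta_n\leq2Cd_n^2+2C\|E_nf_n\|_2^2 .
\]
For large $n$ we have $2Cd_n^2\leq d_n$, and hence
\begin{equation}\label{eq:delta}
\delta_n\leq2C\|E_nf_n\|_2^2 .
\end{equation}
By Lemma \ref{lem:comparison}, the operator $P_n=E_n+\varepsilon_n\|R\|\,I$ is nonnegative, and $\|P_n\|\to0$ by \eqref{eq:norm}. Using $\|P_nf_n\|_2^2\leq\|P_n\|\langle P_nf_n,f_n\rangle_2$, we obtain
\[
\|E_nf_n\|_2^2\leq2\|P_n\|\big(\delta_n+\varepsilon_n\|R\|\big)+2\varepsilon_n^2\|R\|^2 .
\]
Together with \eqref{eq:delta}, this yields
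\[
\big(1-4C\|P_n\|\big)\,\frac{\delta_n}{\varepsilon_n}\leq4C\|R\|\,\|P_n\|+4C\varepsilon_n\|R\|^2\longrightarrow0 ,
\]
which proves the claim.

\medskip
Passing to a subsequence, we may assume that $f_n\rightharpoonup f$ in $L^2$. By Lemma \ref{lem:convergence}, the functions $\xi_n=G_nf_n=(\frac12-d_n)f_n$ converge uniformly to $\xi=G_*f$. Therefore $f=2\xi$, $\|\xi\|_2=1/2$ and $G_*\xi=\xi/2$. In other words, $\xi$ is a nonzero element of the kernel of $Q_*$.

Set $\zeta_n=\xi_n/(1+e_n\cos\theta)$ and $\zeta=\xi/(1+\cos\theta)$. Then $\zeta_n\to\zeta$ pointwise on $(-\pi,\pi)$, and uniformly on the set where $\cos\theta\geq0$. We apply Fatou's Lemma on the complementary set, then Lemma \ref{lem:comparison}, and then the claim:
\[
-\int\cos\theta\,(R\zeta,\zeta)\ud\theta\leq\liminf_{n}\Big(-\int\cos\theta\,(R\zeta_n,\zeta_n)\ud\theta\Big)\leq\limsup_{n}\frac{\delta_n}{\varepsilon_n}\leq0 .
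\]
This contradicts Proposition \ref{prop:null}, so \eqref{eq:goal} holds.

Thus, for $e$ close to $1$ and every $\omega$, the operator $G_{e,\omega}$ has exactly $q$ eigenvalues above $1/2$ and none equal to $1/2$. This proves Theorem \ref{thm:index}(i), and with it Theorem \ref{thm:main}. \qed

\begin{rem}
The proof applies to \eqref{eq:lin} with any symmetric $R>0$ that is not the identity on some $\J$-invariant plane, since this is all that Proposition \ref{prop:sign} requires. The restriction is necessary: if $v$ lies in such a plane, then $(1+e\cos\theta)\ee^{-\theta\J}v$ is a periodic solution for every $e$. If $R$ is singular, the elements of its kernel are constant solutions, so hyperbolicity fails for every $e$. We do not treat nondegenerate saddles whose lowest eigenvalue lies in $[-1/8,0)$, which is the range left between Theorem \ref{thm:main} and Theorem \ref{thm:HO}(iii).
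\end{rem}

\section{Monotonicity of the Morse index}

This section contains the proof of Theorem \ref{thm:index}(ii). The forms $Q_e$ on $\D_1$ depend analytically on $e\in(-1,1)$, and their spectrum is discrete. So their eigenvalues and normalized eigenfunctions can locally be chosen analytic in $e$ (see \cite[Chapter VII]{Kato}).

Let $\sigma(e)$ be such a branch, vanishing at some $e_1\in(0,1)$. The corresponding eigenfunction $\xi$ is a periodic solution of \eqref{eq:lin}. With $\zeta=\xi/(1+e_1\cos\theta)$, Proposition \ref{prop:sign} gives
\[
\frac{\mathrm d\sigma}{\mathrm de}(e_1)=\frac{\partial Q_e}{\partial e}(\xi)\Big|_{e=e_1}=-\int\cos\theta\,(R\zeta,\zeta)\ud\theta>0 .
\]
Hence $\nul_1(e)=0$ for $e\neq e_1$ near $e_1$. Moreover, $\ind_1(e)$ equals $\ind_1(e_1)+\nul_1(e_1)$ just to the left of $e_1$, and $\ind_1(e_1)$ just to the right. It follows that both $\ind_1$ and $\ind_1+\nul_1$ are nonincreasing on $(0,1)$. The lower bound $\ind_1(e)\geq\ind_*+\nul_*$ is then a consequence of part (i).

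For $e=0$, the form acts on the $n$-th Fourier mode as $L_n+R$, which is positive unless $n=\pm1$. The operators $L_{\pm1}+R=R+I\mp2\ii\J$ are complex conjugates of each other, so $\ind_1(0)+\nul_1(0)=2\kappa$. By the continuity of the eigenvalues, $\ind_1(e)+\nul_1(e)\leq2\kappa$ for small $e>0$. By monotonicity, the same holds for all $e\in(0,1)$. \qed

\section{A collision degenerate minimizer}

We finally prove Theorem \ref{thm:example}. The forms $Q_*$ and $Q_e$, the latter on $\D_1$, are complexifications of real forms, so only $\mathcal V$-valued variations are needed. In this section we identify the plane with $\C$, and $\J$ with multiplication by $\ii$.

\subsection{The Hessian}

The mass $m$ sits at $b_0=0$, and the unit masses at $b_j=\ee^{2\pi\ii j/3}$, $j=1,2,3$. Then $\lambda=m+1/\sqrt3$. The space $\mathcal V$ is spanned over $\C$ by the orthonormal configurations
\[
u=\sqrt{\frac{m}{3(m+3)}}\,\Big(-\frac3m,1,1,1\Big),\qquad w=\frac1{\sqrt3}\,\big(0,\bar b_1,\bar b_2,\bar b_3\big).
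\]
In complex notation, the bracket in \eqref{eq:hessian} equals $\frac12|\xi_{jk}|^2+\frac32\re\big(\bar b_{jk}^2\xi_{jk}^2/|b_{jk}|^2\big)$. For $\xi=\alpha u+\beta w$, the three sides of the triangle contribute $|\beta|^2/(2\sqrt3)$ to \eqref{eq:hessian}. The three pairs containing the center contribute
\[
\frac{m+3}2|\alpha|^2+\frac m2|\beta|^2+3\sqrt{m(m+3)}\,\re(\alpha\beta).
\]
Hence
\begin{equation}\label{eq:Rexample}
\langle R\xi,\xi\rangle_\M=h|\alpha|^2+\tfrac32|\beta|^2+2g\re(\alpha\beta),\qquad h=1+\frac{m+3}{2\lambda},\qquad g=\frac{3\sqrt{m(m+3)}}{2\lambda}.
\end{equation}
We have $R>0$ if and only if $g^2<\frac32h$. This reduces to $(18-5\sqrt3)\,m<2+3\sqrt3$, that is, to $m<m^*$.

As $m\to0$, we have $g\to0$ and $h\to1+\frac32\sqrt3$. We can therefore fix $m_0\in(0,1/2)$ for which $R>I$. For this mass $\kappa=0$. By Theorem \ref{thm:index}(ii), $Q_*$ is then positive definite, and so is $Q_e$ on $\D_1$ for every $e\in(0,1)$.

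\subsection{A negative direction along the parabolic motion}

For $s\in\R$, consider the variation $\xi=\alpha u+\beta w\in\D_*$ given by
\[
\alpha=-s\,(1+\ee^{\ii\theta}),\qquad \beta=(1+\ee^{-\ii\theta})(2+\ee^{-\ii\theta})=2+3\ee^{-\ii\theta}+\ee^{-2\ii\theta}.
\]
A term $z\,\ee^{\ii n\theta}$ in $\alpha$ or $\beta$ contributes $2\pi(n^2+2n)|z|^2$ to the first two terms of \eqref{eq:Q}. These two terms thus add up to $2\pi(3s^2-9)$. Since $|1+\ee^{\ii\theta}|^2=2(1+\cos\theta)$, formula \eqref{eq:Rexample} shows that the last term is $2\pi(2hs^2+15-8gs)$. Therefore
\[
\frac1{2\pi}Q_*(\xi)=(3+2h)s^2-8gs+6,
\]
which is negative for some $s$ if $16g^2>6(3+2h)$. For $m=1/2$, this inequality reads $30\lambda^2+21\lambda<63$. It holds because $\lambda=\frac12+\frac1{\sqrt3}<1.1$. So $\ind_*>0$ for $m=1/2$.

\subsection{Proof of Theorem \ref{thm:example}}

For $m=1/2$, Theorem \ref{thm:index}(ii) gives $\ind_1(e)\geq\ind_*>0$ for every $e\in(0,1)$. In view of Lemma \ref{lem:second}, this proves (ii).

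In the coordinates $(\alpha,\beta)$, our forms are defined on spaces that do not depend on $m$. The lowest eigenvalue of $Q_*$ is continuous in $m$, by \eqref{eq:hardy} and \eqref{eq:coercive}. It is positive at $m_0$ and negative at $1/2$, so it vanishes at some intermediate mass. This proves (i). The same argument, applied to $Q_e$ on $\D_1$ for each fixed $e\in(0,1)$, proves (iii). \qed

\end{document}
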